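\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\bD{{\mathbb D}}
\def\bE{{\mathbb E}}
\def\bH{{\mathbb H}}
\def\cD{{\mathcal D}}
\def\cG{{\mathcal G}}
\def\cL{{\mathcal L}}
\def\cP{{\mathcal P}}
\def\cR{{\mathcal R}}
\def\cS{{\mathcal S}}
\def\Tr{{\rm Tr}}
\def\zL{\zeta_{\cL}}
\def\lz{\langle z\rangle}
\DeclareMathOperator*{\Res}{Res}

\title[Spectral Gravity on Kleinian Sphere Packings]{Transfer operators and full spectral action expansions for Robertson--Walker cosmologies on Kleinian sphere packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the zeta function of the radii of a bounded Kleinian sphere packing, in any dimension, continues meromorphically to the whole complex plane, with a fractal Weyl bound on its poles and a corresponding bound on its growth. This covers the classical Apollonian packings. We then obtain the expansion to all orders of the spectral action on the Packed Swiss Cheese Cosmologies built from Kleinian packings. It requires no hypothesis on the zeta function, and holds for a dense class of test functions and for both scalings of the Robertson--Walker metric. For the heat trace itself we obtain all terms down to the critical line, and we show by an example that meromorphic continuation alone does not imply a full heat trace expansion.
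\end{abstract}

\tableofcontents

\section{Introduction}

The spectral action $\Tr f(D/\Lambda)$ of Chamseddine and Connes \cite{CC} is an action functional for gravity that depends only on the spectrum of a Dirac operator, and so makes sense on fractal spacetimes. Its large $\Lambda$ expansion was computed for Robertson--Walker metrics in \cite{CCRW}, \cite{FGK}, and for static cosmologies on sphere packings in \cite{BaMa}.

\smallskip

Fathizadeh, Kafkoulis and Marcolli \cite{FKM} combined these two settings. They attach a rescaled Robertson--Walker spacetime to each sphere of a packing with radii $\cL=\{r_B\}$. Their Theorem~6.2 and Corollary~6.3 express the full expansion of the heat trace and of the spectral action through the values and residues of
\[
\zL(z)=\sum_B r_B^z .
\]
They \emph{assume} that $\zL$ continues meromorphically to $\C$, with simple poles that avoid the integers $\leq4$, and this is not verified there for any packing of $3$-spheres. They treat the round scaling, where time and space are rescaled together. For the non-round scaling, where only space is rescaled, they give an outline.

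\smallskip

The natural packings for this question are the Kleinian packings of $\R^d$ \cite{KK}, which include the Apollonian packings in dimensions two and three. The series $\zL$ converges to the right of the dimension $\delta\in(d-1,d)$ of the residual set. The leading asymptotics of the radii were found in \cite{KO}, \cite{OS}, and by transfer operators in \cite{PU}. Kontorovich and Lutsko \cite{KL} reached the error exponent $d/2$ for smoothed counts. The closest result to ours is due to Edwards \cite{Ed}, who for $d=2$ continues $\zL$ to the open half-plane $\Re z>1=d/2$ by writing it as a period of an Eisenstein series. Eisenstein series continue to $\C$ by \cite{BO}, \cite{GM}. When spheres are tangent, however, the period is over a non-compact manifold, and these results do not directly continue it.

\smallskip

We prove in Theorem~\ref{zetathm} that $\zL$ is meromorphic on all of $\C$ for every bounded Kleinian packing. As far as we know this is new even for the Apollonian gasket. In any vertical strip, $\zL$ has $O(T^{\delta+\epsilon})$ poles within distance one of height $T$, and away from them it is at most $\exp(T^{\delta+\epsilon})$.

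\smallskip

For $d=4$ and round scaling this gives the expansion to all orders
\[
\Tr f(\cD/\Lambda)\sim\sum_\sigma\Res_{z=\sigma}\Big(\Lambda^z\hat f(z)\,\zeta_D(z)\,\zL(z)\Big),
\]
for an explicit dense class of test functions (Theorem~\ref{roundthm}). No assumption is made on the existence of the continuation or on the order and position of its poles. For every even Schwartz function, the Gaussian included, the expansion holds with error $o(\Lambda^2)$. In particular, any log-periodic term comes after the Einstein--Hilbert term.

\smallskip

We also obtain the full expansion for the non-round scaling (Theorem~\ref{nonroundthm}). Here each pole $\sigma$ produces a whole series of powers $\Lambda^{\sigma+1-2j}$, with explicit coefficients. The leading term is proportional to $\Lambda^{\delta+1}\int a(t)^\delta dt$, and it dominates the cosmological term.

\smallskip

Two questions remain open. We do not prove the expansion to all orders for the Gaussian itself, that is, for the heat trace without smoothing in $\log\tau$. Proposition~\ref{counterex} shows that for a general sequence of radii this does not follow from the hypotheses of \cite{FKM}, even with our growth bounds added. (Growth conditions for such expansions are studied in \cite{EZ}, \cite{LvF}.) We also do not prove that $\zL$ has non-real poles.

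\smallskip

Our method is to let the symmetry group act on the space of balls, and to derive a linear equation for the measure $\sum r_B^z\delta_B$ from a smooth partition of unity. No Markov coding is needed. Continuation from a linear equation is in the spirit of \cite{BL}. We borrow the use of spaces of differentiable functions from Ruelle \cite{Rue} and the subtraction of Taylor polynomials at cusps from Mayer \cite{May}. Covering the limit set at scale $1/T$ is the idea of Guillop\'e, Lin and Zworski \cite{GLZ}; see \cite{NPS} for surfaces with cusps.

\section{Spectral gravity and sphere packings}

\subsection{Spectral gravity}\label{SGsec}

For an even Schwartz function $f$ we set
\[
\hat f(z)=\int_0^\infty f(v)v^{z-1}dv,\qquad W_f(z)=\frac{2\hat f(z)}{\Gamma(z/2)} .
\]
The function $W_f$ is entire, and $W_f=1$ for $f(x)=e^{-x^2}$.

\smallskip

Let $D$ be the Dirac operator of a closed spin $4$-manifold, with trivial kernel, and let $\zeta_D(z)=\Tr|D|^{-z}$. With $a_{2M}$ the heat coefficients, one has \cite{CC}, \cite{EGV}
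\[
\Tr f(\tau D)\sim\sum_{M\geq0}W_f(4-2M)\,a_{2M}\,\tau^{2M-4},\qquad \tau\to0^+ .
\]
The Mellin transform of the left side is $\hat f\zeta_D$. It is therefore meromorphic, with at most simple poles at $z=4-2M$ of residue $W_f(4-2M)a_{2M}$, and it is bounded in vertical strips for $|\Im z|\geq1$. Replacing $f$ by $xf'$ multiplies it by $-z$, so in fact it decreases faster than any power of $|\Im z|$.

\subsection{Kleinian packings}

Let $d\geq2$. A \emph{Kleinian packing} is an infinite family $\cP$ of disjoint open round balls in $\R^d\cup\{\infty\}$ whose complement $\cR$ is the limit set of a geometrically finite group $\Gamma$ of M\"obius transformations \cite{KK}. It is \emph{bounded} if one ball $B_\infty$ contains $\infty$. We write $r_B$ for the radius of the sphere $\partial B$, and we include the outer sphere, of radius $r_\infty$, in $\zL$.

\smallskip

The group $\Gamma$ permutes the balls. Passing to a subgroup of finite index, we assume that it is torsion free, so that only the identity fixes $\infty$. We use the following known facts.
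\begin{enumerate}
\item[(K1)] Each $x\in\cR$ is either conical, in which case $\sup_{\gamma\in\Gamma}|\gamma'(x)|=\infty$, or bounded parabolic, in which case its stabilizer acts cocompactly on $\cR\smallsetminus\{x\}$ \cite{Bow}.
\item[(K2)] Let $H_B\subset\bH^{d+1}$ be the hyperplane spanned by $\partial B$. Then $\Sigma=\Gamma\backslash\bigsqcup_BH_B$ has finite volume \cite{KK}.
\item[(K3)] The abscissa of convergence $\delta$ of $\zL$ is the Hausdorff dimension of $\cR$, and $d-1<\delta<d$ \cite{OS}, \cite{KL}. In particular $\cR$ has measure zero.
\item[(K4)] The Laplacian $\Delta\geq0$ of $Y=\Gamma\backslash\bH^{d+1}$ has only finitely many eigenvalues below $d^2/4$, no other spectrum there, and no eigenvalue in $[d^2/4,\infty)$ \cite{LP}.
\end{enumerate}

\begin{rem}{\rm
The configuration in $\R^4$ with $6\cdot5^{n-1}$ spheres at stage $n$, which is the model in \cite{BaMa}, \cite{FKM}, is not a packing, since its spheres overlap \cite{GLMWY}. Its zeta series diverges as well. Fix four of the six initial spheres, with total curvature $S$, and replace the other two alternately. The resulting curvatures satisfy $\kappa_{n+1}+\kappa_{n-1}=\frac23(\kappa_n+S)$, so they stay bounded. Kleinian packings, on the other hand, exist in every dimension \cite{KK}. See \cite{Boyd}, \cite{Bar} for packings of Apollonian type in $\R^4$.}
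\end{rem}

\subsection{Packed Swiss Cheese Cosmologies}\label{PSCCsec}

Let $d=4$, so that $\cP$ is a packing of $3$-spheres. So that traces exist, we take time to be periodic, and consider the metric $dt^2+a(t)^2d\sigma^2$ on $S^1\times S^3$, with $a>0$ smooth. By \cite{CCRW}, $D^2$ is the direct sum over $n\geq0$ of $2(n+1)(n+2)$ copies of each of the two operators $H_{\pm(n+3/2)}$, where
\[
H_x=-\partial_t^2+x^2a^{-2}+x(a^{-1})'=(\partial_t+x/a)(-\partial_t+x/a).
\]
The factorization shows that $D$ has trivial kernel.

\smallskip

The \emph{round scaling} of \cite{FKM} attaches to $B$ the metric $r_B^2(dt^2+a^2d\sigma^2)$, and the total Dirac operator is $\cD=\bigoplus_Br_B^{-1}D$. In this case $D$ may be any operator as in \S\ref{SGsec}, for example that of $S^4$. The \emph{non-round scaling} attaches to $B$ the metric $dt^2+r_B^2a^2d\sigma^2$. We write $\cD_{\rm nr}$ for the direct sum of the resulting Dirac operators.

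\begin{defn}{\rm
An even Schwartz function $f$ is \emph{admissible} if there is a $\beta>\delta$ such that $\hat f(z)=O(e^{-|\Im z|^\beta})$ as $|\Im z|\to\infty$ in each vertical strip.}
\end{defn}

In this case $W_f$ satisfies the same bound with a slightly smaller $\beta$. Mellin inversion gives
\begin{equation}\label{mixture}
f(x)=\int_0^\infty e^{-u^2x^2}w(u)\frac{du}u,\qquad W_f(z)=\int_0^\infty u^{-z}w(u)\frac{du}u,
\end{equation}
with $w$ rapidly decreasing at $0$ and at $\infty$.

\smallskip

Admissible functions are dense among even Schwartz functions. Indeed, define $k_\epsilon$ by $\int e^{-sz}k_\epsilon(s)ds=e^{-\epsilon z^4}$. For any $f$, the function $\int f(e^sx)k_\epsilon(s)ds$ has Mellin transform $\hat f(z)e^{-\epsilon z^4}$, and it tends to $f$ as $\epsilon\to0$. One may also use the kernel $k_\epsilon^2/\int k_\epsilon^2$, which preserves positivity and monotonicity of cutoffs.

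\section{Transfer operators and the zeta function of the radii}

In this section and the next, $\cP$ is a bounded Kleinian packing in any dimension $d\geq2$. We write $\lz=1+|z|$.

\subsection{The space of balls}

Let $E=\R^d\times\R$, with the quadratic form $Q(c,r)=|c|^2-r^2$, and identify $\R^d$ with $\{r=0\}$. A bounded ball $B$ with center $c_B$ is represented by the point $b_B=(c_B,r_B)$. The set
\[
K=\cR\cup\{b_B:B\in\cP,\ B\neq B_\infty\}
\]
is compact, and only finitely many of its points lie outside any given neighborhood of $\cR$.

\smallskip

A M\"obius map that moves $\infty$ has the form $g(x)=q+\lambda O(x-p)/|x-p|^2$, with $\lambda>0$ and $O$ orthogonal. We extend it to the region $Q(b-p)>0$ of $E$ by
\[
g(b)=q+J_g(b)\,O(b-p),\qquad J_g(b)=\lambda/Q(b-p),
\]
where $O$ fixes the last coordinate. The inequality $Q(b_B-p)>0$ says that $p\notin\overline B$, and in that case
\begin{equation}\label{action}
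b_{gB}=g(b_B),\qquad r_{gB}=J_g(b_B)\,r_B .
\end{equation}
At points of $\R^d$, the differential of the extended map is $J_g=|g'|$ times an orthogonal map of $E$.

\smallskip

Let $C^m$ be the Banach space of functions on $E$ with the norm $\|F\|_m=\max_{j\leq m}\sup|\nabla^jF|$, where $|\nabla^jF|$ is the norm of a multilinear form. For $\Re z>d$ we define the bounded functional
\[
\mu_z(F)=\sum_{B\neq B_\infty}r_B^zF(b_B),\qquad\text{so that}\qquad\zL(z)=r_\infty^z+\mu_z(1).
\]

\subsection{Conical and parabolic points}

For a bounded parabolic point $p$ we use the mutually inverse maps
\[
\iota(b)=\frac{b-p}{Q(b-p)},\qquad h(v)=p+\frac v{Q(v)} .
\]

\begin{lem}\label{cusplem}
The group $\iota\Gamma h$ contains a discrete group $Z$ of translations of $\R^d$ with the following property. There is a compact set $K_p\subset E$ such that $b_{\iota B}\in K_p+Z$ whenever $B\in\cP$ and $p\notin\partial B$. At most two balls have $p\in\partial B$.
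\end{lem}

\begin{proof}
After conjugation by $\iota$, the stabilizer of $p$ is a discrete group of Euclidean isometries. By Bieberbach's theorem it has a subgroup of finite index that acts cocompactly, by translations, on an affine subspace $V$. By (K1), the set $\cR'=\iota(\cR\smallsetminus\{p\})$ lies in a tube of finite radius around $V$.

If $V$ had codimension at least two, the complement of the tube would be connected, and so would lie in a single $\iota B$. This is impossible, as $\iota B$ is a bounded ball or a half-space. So $V$ has codimension at most one, and a further subgroup $Z$ of index at most two acts by translations on all of $\R^d$.

The bounded balls $\iota B$ have bounded radii. In codimension one this is because their boundaries lie in the tube. In codimension zero it is because they avoid the periodic set $\cR'$. Since they touch $\cR'$, which is compact modulo $Z$, we obtain $K_p$. The remaining $\iota B$ are disjoint half-spaces, so there are at most two.
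\end{proof}

\begin{prop}\label{eqprop}
For $\Re z>d$ we have
\begin{equation}\label{maineq}
\mu_z=\nu_z+\mu_zL_z,\qquad L_zF=\sum_{g\in\cG}w_g\,J_g^z\cdot(\phi_gF)\circ g .
\end{equation}
Here $\nu_z(F)$ is a finite linear combination of the terms $r_B^zF(b_B)$. The functions $w_g,\phi_g\in C_c^\infty(E)$ take values in $[0,1]$, and $J_g\leq\frac12$, $|\nabla g|\leq\frac12$ on the support of $w_g$.

The set $\cG$ consists of finitely many single maps and finitely many families. Each family is attached to a parabolic point $p$ and has the form
\[
g_n(b)=h(\iota b+n),\qquad J_{g_n}(b)=\frac{Q(\iota b)}{Q(\iota b+n)},\qquad n\in Z,\ |n|\geq N_0,
\]
with $w_{g_n}=w$ and $\phi_{g_n}=\phi$ independent of $n$. On the support of $w$, for $j\geq1$,
\begin{equation}\label{gnbounds}
\begin{gathered}
|g_n-p|\leq C|n|^{-1},\qquad J_{g_n}\asymp|n|^{-2},\\
|\nabla^jg_n|\leq C_j|n|^{-2},\qquad|\nabla^j\log J_{g_n}|\leq C_j .
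\end{gathered}
\end{equation}
\end{prop}

\begin{proof}
We give each point of $\cR$ a neighborhood $U$ in $E$ such that, for $\phi\in C_c^\infty(U)$, the quantity $\mu_z(\phi F)$ is $\mu_z$ of a sum of the stated form. A finite partition of unity $\{\phi_i\}$ near $\cR$ then gives \eqref{maineq}, with $\nu_z(F)=\mu_z((1-\sum\phi_i)F)$.

Let $x$ be conical. Choose $\gamma\in\Gamma$ with $|\gamma'(x)|>4$, and let $g=\gamma^{-1}$. For a small neighborhood $U$ of $x$ we have $J_g\leq\frac12$ and $|\nabla g|\leq\frac12$ on $\gamma U$. By \eqref{action}, $g$ maps the balls represented in $\gamma U$ bijectively to those represented in $U$. Hence $\mu_z(\phi F)=\mu_z(wJ_g^z\cdot(\phi F)\circ g)$, where $w\in C_c^\infty(\gamma U)$ equals one on $\gamma(\operatorname{supp}\phi)$.

Let $p$ be parabolic. Choose $\psi\in C_c^\infty(E)$, with values in $[0,1]$, such that $\sum_{n\in Z}\psi(v-n)=1$ on $K_p+Z$. After translating $\psi$ by a large element of $Z$, we have $Q>1$ on its support. Put $w=\psi\circ\iota$. Choose $N_0$ so large that $Q(v+n)\geq|n|^2/2$ on the convex hull of $\{0\}\cup\operatorname{supp}\psi$ whenever $|n|\geq N_0$. Then \eqref{gnbounds} follows from the homogeneity of $v/Q(v)$ and of $Q$. Increasing $N_0$, we get $J_{g_n}\leq\frac12$ and $|\nabla g_n|\leq\frac12$.

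If $b_B\to p$, then $b_{\iota B}\to\infty$. So we can choose $U$ such that $b_B\in U$ implies $p\notin\partial B$ and $\psi(b_{\iota B}-n)=0$ for $|n|<N_0$. Insert $1=\sum_n\psi(b_{\iota B}-n)$ into the series $\mu_z(\phi F)$, and write $B=g_nB'$ in the $n$-th term. Here $g_n$ comes from an element of $\Gamma$, so $B'\in\cP$, and $B'$ is bounded because $Q(b_{\iota B'})>0$. By \eqref{action},
\[
\mu_z(\phi F)=\sum_{B'\neq B_\infty}r_{B'}^z\,w(b_{B'})\sum_{|n|\geq N_0}J_{g_n}(b_{B'})^z\,(\phi F)(g_nb_{B'}).
\]
All these series converge absolutely.
\end{proof}

\subsection{Derivative estimates}

Fix $A\geq d$ and an integer $\ell>2A+d$. For $m>\ell$ set
\[
\epsilon_m=\sum_{g\in\cG}\ \sup_{\operatorname{supp}w_g}J_g^{-A}|\nabla g|^m .
\]
By \eqref{gnbounds} and dominated convergence, $\epsilon_m\to0$ as $m\to\infty$. Below, constants $C$ may depend on $A$ and $m$.

\begin{lem}\label{LYlem}
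As an operator on $C^m$, $L_z$ continues to $\Re z>-A$ as a sum $L_z'+L_z''$. The family $L_z'$ is holomorphic, and
\[
\|L_z'F\|_m\leq\epsilon_m\|F\|_m+C\sum_{j<m}\lz^{m-j}\|F\|_j+C\lz^m\|F\|_\ell .
\]
The family $L_z''$ is meromorphic with real poles, and $L_z''F$ depends only on the derivatives of $F$ of order $<\ell$ at finitely many fixed points. For $|\Im z|\geq1$,
\[
\|L_z''F\|_m\leq C\lz^{m+2\ell}\|F\|_\ell .
\]
\end{lem}

\begin{proof}
In each parabolic family write $\phi F=P+H$, where $P$ is the Taylor polynomial of degree $<\ell$ of $\phi F$ at $p$. The terms containing $P$ define $L_z''$. The terms containing $H$, together with the single maps, define $L_z'$.

For $j\leq m$, the $j$-th derivative of $wJ_{g_n}^z\cdot H\circ g_n$ consists of the term $wJ_{g_n}^z\nabla^jH(\nabla g_n,\dots,\nabla g_n)$ and of terms involving $\nabla^iH$ with $i<j$. By \eqref{gnbounds} and $J_{g_n}^{\Re z}\leq J_{g_n}^{-A}$, each term involving $\nabla^iH$ is at most
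\[
C\lz^{j-i}|n|^{2A-2i}\,|(\nabla^iH)\circ g_n| .
\]
The last factor is at most $C|n|^{i-\ell}\|F\|_\ell$ for $i<\ell$, and at most $C\|F\|_i$ for $\ell\leq i<m$. In both cases the resulting power of $|n|$ is at most $|n|^{2A-\ell}$, which is summable over $Z$. For $i=j=m$ we use $|\nabla^mH|\leq\|F\|_m+C\|F\|_{m-1}$, and this produces the coefficient $\epsilon_m$. The single maps are treated in the same way, with $H=\phi F$. This proves the first estimate. It also shows that the series for $L_z'$ converges locally uniformly in operator norm.

For $L_z''$ it suffices to take $P(b)=(b-p)^\kappa$, with $\kappa$ a multi-index. In the variable $v=\iota b$ we must continue
\[
\psi(v)Q(v)^z\sum_{|n|\geq N_0}u(n+v),\qquad u(v)=v^\kappa Q(v)^{-z-|\kappa|}.
\]
For $\Re z\geq d$ the original series converges and is $O(\lz^m)$ in $C^m$. For $-A<\Re z\leq d+1$, expand $u(n+v)$ in $v$ up to degree $\ell-1$. By homogeneity, the $j$-th derivative of the remainder is $O(\lz^{\max(j,\ell)}|n|^{2A-\ell})$, which is summable.

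The Taylor coefficients, summed over $n$, are combinations of Epstein series
\[
\sum_{|n|\geq N_0}P_1(n)|n|^{-2z-2l},\qquad P_1\text{ homogeneous of degree}\leq2l,
\]
whose coefficients are polynomials in $z$ of degree $<\ell$. These series continue to $\C$ with at most one pole, which is real. They are $O(\lz^{2A+d})$ in our strip for $|\Im z|\geq1$. Both facts follow by decomposing $P_1$ into harmonic polynomials and using the functional equation \cite[Ch.~I, \S5]{Sie} and the Phragm\'en--Lindel\"of principle. Differentiating $Q(v)^z$ costs at most a further $\lz^m$, and the second estimate follows.
\end{proof}

\subsection{Finite rank approximation}

\begin{lem}\label{approxlem}
There is a constant $c_0$, independent of $m$, with the following property. For each $m$ and all large $R$ there is an operator $\Pi F=\sum_i\lambda_i(F)e_i$ on $C^m$, given by a locally finite sum with $e_i\in C_c^\infty(E)$, such that
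\begin{enumerate}
\item $\|F-\Pi F\|_m\leq c_0\|F\|_m$, and $\|F-\Pi F\|_j\leq CR^{j-m}\|F\|_m$ for $j<m$;
\item $|\lambda_i(F)|\leq C\|F\|_0$, $\ \|\sum c_ie_i\|_0\leq C\sup|c_i|$, and $\|e_i\|_m\leq CR^m$;
\item for each $\alpha'\in(\delta,d)$, only $O(R^{\alpha'})$ of the $e_i$ have support meeting $K$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a Schwartz function $\varphi$ on $E$ whose Fourier transform equals one near the origin. Let $F_R$ be the convolution of $F$ with $R^{d+1}\varphi(R\,\cdot)$. All moments of $\varphi$ of positive order vanish, so
\[
|\nabla^j(F-F_R)|\leq CR^{j-m}\|F\|_m\quad(j<m),\qquad|\nabla^{m+1}F_R|\leq CR\|F\|_m .
\]
Also $|\nabla^m(F-F_R)|\leq(1+\|\varphi\|_{L^1})\|F\|_m$.

Let $\theta\in C_c^\infty(E)$ have integer translates summing to one, and let $s=c/R$. Define $\Pi F$ by gluing the Taylor polynomials of degree $m$ of $F_R$ at the points $x\in s\Z^{d+1}$. Thus $i=(x,\kappa)$ with $|\kappa|\leq m$, and
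\[
\lambda_i(F)=s^{|\kappa|}\partial^\kappa F_R(x),\qquad e_i(b)=\frac1{\kappa!}\,\theta\Big(\frac{b-x}s\Big)\Big(\frac{b-x}s\Big)^\kappa .
\]
Then (2) is clear. Taylor's formula gives $|\nabla^j(F_R-\Pi F)|\leq C's^{m+1-j}R\|F\|_m$ for $j\leq m$, with $C'$ independent of $c$. Taking $c\leq1/C'$ gives (1), with $c_0=2+\|\varphi\|_{L^1}$.

For (3), since $\cR$ has measure zero, its $s$-neighborhood in $\R^d$ has volume at most
\[
Cs+C\sum_B\min(r_B^d,\,sr_B^{d-1})\leq Cs+Cs^{d-\alpha'}\zL(\alpha').
\]
So $\cR$ is covered by $O(s^{-\alpha'})$ balls of radius $s$. The points $b_B$ with $r_B\leq s$ lie within $2s$ of $\cR$, and at most $\zL(\alpha')s^{-\alpha'}$ points remain.
\end{proof}

\subsection{Meromorphic continuation}

\begin{thm}\label{zetathm}
For every bounded Kleinian packing, $\zL$ continues to a meromorphic function on $\C$. Let $\cS$ be its set of poles. For every $A>0$ and $\alpha>\delta$ there is a constant $C$ such that, for $|T|\geq C$, the rectangle
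\[
-A\leq\Re z\leq d+1,\qquad|\Im z-T|\leq1
\]
contains at most $C|T|^\alpha$ poles, counted with multiplicity, and in this rectangle
\begin{equation}\label{growth}
\log|\zL(z)|\leq C|T|^\alpha\log\big(2+\operatorname{dist}(z,\cS)^{-1}\big).
\end{equation}
\end{thm}

\begin{proof}
We work in $\Re z>-A$, with $A$ large, and prove the bounds with $A-4$ in place of $A$. Choose $\alpha'\in(\delta,d)$ and $\eta>0$ with $(1+\eta)\alpha'<\alpha$. Then choose $m$ so large that
\[
c_0\epsilon_m\leq\tfrac14,\qquad(1+\eta)(m-\ell)>m+2\ell .
\]

\emph{Continuation.} For large real $z$ the norm of $L_z$ on $C^m$ is at most $Cz^m\sum_g\sup J_g^z<1$. Take any bounded connected open subset of $\Re z>-A$ that contains such a point. By Lemmas \ref{LYlem} and \ref{approxlem}, on this set $\|L_z'(1-\Pi)\|\leq\frac12$ once $R$ is large. Write
\[
1-L_z=\big(1-L_z'(1-\Pi)\big)-\big(L_z'\Pi+L_z''\big).
\]
The first term has a holomorphic inverse. Since $L_z'F$ depends only on the restriction of $F$ to a fixed compact set, the second term is a finite sum of fixed functionals times meromorphic vectors. Inverting $1-L_z$ thus reduces to inverting a finite matrix with meromorphic entries, which is invertible at one point. Hence $(1-L_z)^{-1}$ is meromorphic, and so is $\mu_z=\nu_z(1-L_z)^{-1}$.

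\emph{A finite linear system.} Let $|T|$ be large and let $R=|T|^{1+\eta}$. Let $\bD_r$ be the open disc of radius $r$ around $z_0=\sigma_0+iT$, where $\sigma_0>d+1$ is a constant fixed below, and put $\rho=\sigma_0+A$. On $\bD_\rho$ the two lemmas give
\[
\|L_z(1-\Pi)\|\leq\tfrac14+C|T|/R+C|T|^{m+2\ell}R^{\ell-m}\leq\tfrac12 .
\]
So $U_z=(1-L_z(1-\Pi))^{-1}$ is holomorphic there, with norm at most $2$.

Let $I$ index the $e_i$ whose support meets $K$, and put $x_i=\mu_z(e_i)$. For $\Re z>d$ we have $\mu_z(e_i)=0$ when $i\notin I$. Applying \eqref{maineq} to the first term of $\mu_z=\mu_z(1-\Pi)+\mu_z\Pi$, we obtain
\begin{equation}\label{reduce}
\mu_z=\nu_z(1-\Pi)U_z+\sum_{i\in I}x_i\,\lambda_iU_z .
\end{equation}
Substitute this into $x_j=\nu_z(e_j)+\mu_z(L_ze_j)$. We get the system
\[
x_j-\sum_{i\in I}x_iM_{ij}(z)=y_j(z),\qquad j\in I,
\]
where
\[
M_{ij}=\lambda_i(U_zL_ze_j),\qquad y_j=\nu_z(e_j)+\nu_z\big((1-\Pi)U_zL_ze_j\big).
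\]
These coefficients are holomorphic on $\bD_\rho$ and bounded by $|T|^C$. Put $H(z)=\det(1-M(z))$ and $X=R^{\alpha'}\log|T|$. Since $|I|\leq CR^{\alpha'}$, Cramer's rule and \eqref{reduce} show that $H$ and $H\zL$ are holomorphic on $\bD_\rho$ and bounded by $e^{CX}$.

To bound $H(z_0)$ from below we use the supremum norm. We have $\|L_{z_0}F\|_0\leq\|F\|_0\sum_g\sup J_g^{\sigma_0}$, and this sum tends to zero as $\sigma_0\to\infty$. By Lemma~\ref{approxlem}(2) we can fix $\sigma_0$, independently of $T$, so that $\|U_{z_0}F\|_0\leq2\|F\|_0$ and $M(z_0)$ has norm at most $\frac12$ on $\ell^\infty(I)$. Then $|H(z_0)|\geq2^{-|I|}$.

\emph{The bounds.} By Jensen's formula, $H$ has $O(X)$ zeros in $\bD_{\rho-1}$. This bounds the number of poles. Choose a circle around $z_0$, of radius between $\rho-3$ and $\rho-2$, that stays at distance at least $c/X$ from these zeros. Divide $H$ by the Blaschke product of its zeros in $\bD_{\rho-1}$, and apply Harnack's inequality to the logarithm of the modulus of the quotient. This gives $\log|H|\geq-CX\log X$ on the circle.

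It follows that $\zL(z)\prod(z-\sigma)$, with the product over the poles inside the circle, is at most $e^{CX\log X}$ on the circle, and hence inside it. The disc $\bD_{\rho-3}$ contains the required rectangle and $X\log X=O(|T|^\alpha)$, so \eqref{growth} follows.
\end{proof}

\section{Eisenstein periods and Mellin transforms}

\subsection{Periods of Eisenstein series}

The next lemma is the version in dimension $d$ of an argument of Edwards \cite{Ed}. We set
\[
\lambda_z=z(d-z),\qquad c(z)=\pi^{d/2}\,\frac{\Gamma((z-d+1)/2)}{\Gamma((z+1)/2)} .
\]

\begin{lem}\label{periodlem}
There are $\Psi\in L^2(Y)$ and a holomorphic family $\eta_z\in L^2(Y)$ on $\Re z>d/2-2$, of norm $O(\lz)$ in closed vertical strips, such that for $\Re z>d/2$
\begin{equation}\label{period}
c(z)\zL(z)=\langle\eta_z,\Psi\rangle+(1+\lambda_z)\big\langle(\Delta-\lambda_z)^{-1}\eta_z,\Psi\big\rangle .
\end{equation}
\end{lem}

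\begin{proof}
Use upper half-space coordinates $(x,y)$, and take $z>d$ real. The hyperplane $H_B$ is a hemisphere of radius $r_B$, so
\[
\int_{H_B}y^z\,d{\rm vol}=r_B\int_{|x|<r_B}(r_B^2-|x|^2)^{(z-d-1)/2}dx=c(z)\,r_B^z .
\]
Unfolding gives $c(z)\zL(z)=\int_\Sigma\sum_{\gamma\in\Gamma}y^z\circ\gamma$.

Let $\chi$ be a smooth function of $|x|^2+y^2$ that equals one near $\infty$. We choose its support disjoint from its own $\Gamma$-translates and from all the $H_B$. Then
\[
\eta_z=-(\Delta-\lambda_z)(\chi y^z)=y^{z+2}(\chi_0+z\chi_1),
\]
where $\chi_0,\chi_1$ are bounded and have bounded support contained in that of $\chi$. So $\eta_z$, viewed on $Y$, has the stated properties.

The function $(1-\chi)y^z$ lies in $L^2(\bH^{d+1})$, and $\Delta-\lambda_z$ maps it to $\eta_z$. The resolvent kernel of $Y$ is the sum over $\Gamma$ of the positive resolvent kernel of $\bH^{d+1}$. Therefore
\[
\sum_\gamma\big((1-\chi)y^z\big)\circ\gamma=(\Delta-\lambda_z)^{-1}\eta_z\quad\text{on }Y .
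\]
On $\Sigma$ the left side equals $\sum_\gamma y^z\circ\gamma$.

The half-spaces with ideal boundaries $B\in\cP$ are disjoint. So $Y$ contains an embedded collar $\Sigma\times[0,1]$, with metric $ds^2+\cosh^2\!s\;g_\Sigma$. By (K2) and the trace inequality on this collar, $u\mapsto\int_\Sigma u$ is bounded on $H^1(Y)$. On the domain of $\Delta$ it therefore has the form $\langle(1+\Delta)u,\Psi\rangle$. This proves \eqref{period} for real $z>d$, and the general case follows by continuation.
\end{proof}

\begin{thm}\label{polesthm}
In the closed half-plane $\Re z\geq d/2$ the function $\zL$ has finitely many poles, all real and simple. The largest is $\delta$, with positive residue. At any pole $\sigma>d/2$, the number $\lambda_\sigma$ is an eigenvalue of $\Delta$. If $d\geq3$, then $\zL$ is regular at $d-1$, and $\zL(d-1)=0$ unless $d-1$ is an eigenvalue of $\Delta$.
\end{thm}

\begin{proof}
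The function $1/c$ is holomorphic on $\Re z>-1$ and vanishes at $d-1$. So the claims in the open half-plane follow from \eqref{period} and (K4), with Landau's theorem for the pole at $\delta$.

Let $\Re z_1=d/2$. By (K4), $\lambda_{z_1}$ is not an eigenvalue, so the spectral theorem shows that $(\lambda_{z_1}-\lambda_z)(\Delta-\lambda_z)^{-1}\to0$ strongly when $z=z_1+\epsilon$ and $\epsilon\to0^+$. Hence $(\lambda_{z_1}-\lambda_z)\zL(z)\to0$. The factor $\lambda_{z_1}-\lambda_z$ has a simple zero if $z_1\neq d/2$, and a double zero if $z_1=d/2$. As $\zL$ is meromorphic by Theorem~\ref{zetathm}, it is regular at $z_1$ in the first case, and has at most a simple pole in the second.
\end{proof}

\subsection{Mellin transform and pole contributions}

Let $\Phi$ be meromorphic on $\C$, with all its poles real and $\leq d$. Assume that it decreases faster than any power of $|\Im z|$ in each vertical strip. We consider
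\[
N_\Phi(\Lambda)=\frac1{2\pi i}\int_{\Re z=d+1}\Lambda^z\,\Phi(z)\zL(z)\,dz .
\]

\begin{prop}\label{mellinprop}
{\rm(i)} Suppose that $\Phi(z)=O(e^{-|\Im z|^\beta})$ in each vertical strip, for some $\beta>\delta$. Then for almost every $A\in\R$, as $\Lambda\to\infty$,
\[
N_\Phi(\Lambda)=\sum_{\Re\sigma>-A}\Res_{z=\sigma}\big(\Lambda^z\Phi\zL\big)+O(\Lambda^{-A}).
\]
The series converges as the limit of its partial sums over $|\Im\sigma|<T_k$, for a sequence $T_k\in[k,k+1]$ that depends only on $\cP$ and $A$.

{\rm(ii)} In all cases,
\[
N_\Phi(\Lambda)=\sum_{\sigma\geq d/2}\Res_{z=\sigma}\big(\Lambda^z\Phi\zL\big)+o(\Lambda^{d/2}),
\]
where the sum is finite and runs over real poles.
\end{prop}

\begin{proof}
(i) By Theorem~\ref{zetathm}, the series $\sum\langle\sigma\rangle^{-d-2}$ over the poles in any vertical strip converges. By the Borel--Cantelli lemma, for almost every $A$ the line $\Re z=-A$ avoids the poles of $\Phi\zL$ and satisfies $\operatorname{dist}(z,\cS)\geq c\lz^{-d-2}$. The count of poles also lets us choose $T_k$ such that the segments $\Im z=\pm T_k$, $-A\leq\Re z\leq d+1$ are at distance at least $ck^{-d}$ from $\cS$. On all these contours, \eqref{growth} with $\delta<\alpha<\beta$ shows that $\Phi\zL=O(e^{-|\Im z|^\beta/2})$. The claim now follows from the residue theorem.

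(ii) Write $z=d/2+\nu$ and $\Lambda=e^u$. Choose $\epsilon\in(0,1)$ so that, in $0<|\Re\nu|\leq\epsilon$, the function $\Phi$ has no pole and $\lambda_z$ is not an eigenvalue. By \eqref{period} and the spectral theorem, $\zL$ grows polynomially in closed strips inside $\Re\nu>0$. So we can move the contour to $\Re\nu=\epsilon$. It remains to show that $\rho(u)\to0$ as $u\to\infty$, where
\[
\rho(u)=\rho_0(u)-\Res_{\nu=0}\big(e^{u\nu}\Phi\zL\big),\qquad\rho_0(u)=\frac1{2\pi i}\int_{\Re\nu=\epsilon}e^{u\nu}\Phi\zL\,d\nu .
\]
We have $\rho_0(u)=O(e^{\epsilon'u})$ on $\R$ for each $\epsilon'\in(0,\epsilon]$, and likewise for its derivatives. So the Laplace transform of $\rho$ on $[0,\infty)$ is holomorphic for $\Re\nu>0$. For $0<\Re\nu<\epsilon$ it equals $\Phi\zL$, minus the polar part of $\Phi\zL$ at $\nu=0$, minus $\int_{-\infty}^0e^{-u\nu}\rho_0(u)du$. By Theorems \ref{zetathm} and \ref{polesthm}, it continues holomorphically across the whole imaginary axis.

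We claim that $\rho^{(k)}$ is bounded for large $k$. This derivative is the inverse transform of $\nu^k\Phi\zL$, into which we insert \eqref{period}. The first term of \eqref{period}, and the contribution of the eigenfunctions to the second, are holomorphic and rapidly decreasing on $|\Re\nu|\leq\epsilon$. Their inverse transforms are therefore bounded. What remains is $\langle\nu(\Delta-\lambda_z)^{-1}G(\nu),\Psi_c\rangle$, where $\Psi_c$ is the component of $\Psi$ in the continuous subspace and
\[
G(\nu)=\nu^{k-1}\Phi(z)\,c(z)^{-1}(1+\lambda_z)\,\eta_z .
\]
This function is holomorphic and rapidly decreasing on the same strip, so its inverse transform satisfies $\|\check G(u)\|\leq Ce^{-\epsilon|u|}$. On the continuous subspace $P=\Delta-d^2/4$ is non-negative, and
\[
\nu(\Delta-\lambda_z)^{-1}=\int_0^\infty e^{-s\nu}\cos(s\sqrt P)\,ds .
\]
The remaining contribution to $\rho^{(k)}(u)$ is thus $\int_0^\infty\langle\check G(u-s),\cos(s\sqrt P)\Psi_c\rangle ds$, which is bounded. This proves the claim.

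We now use the Ingham--Newman Tauberian theorem \cite{Zag}: if a bounded function on $[0,\infty)$ has a Laplace transform that continues holomorphically to $\Re\nu\geq0$, then its integral converges to the value of the transform at $0$. Applied to $\rho^{(k)}$, it gives $\rho^{(k-1)}(u)\to0$. In particular $\rho^{(k-1)}$ is bounded, and repeating the argument gives $\rho(u)\to0$.
\end{proof}

Below, a series of residues after the sign $\sim$ has the following meaning. For almost every $A$, the terms whose exponent of $\Lambda$ has real part greater than $-A$, summed as in (i), leave an error $O(\Lambda^{-A})$.

\section{The spectral action on sphere packings}

We return to a bounded Kleinian packing $\cP$ in $\R^4$, so that $3<\delta<4$.

\subsection{Round scaling}

\begin{thm}\label{roundthm}
{\rm(i)} For every admissible $f$, the spectral action has the full expansion
\begin{equation}\label{roundexp}
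\Tr f(\cD/\Lambda)\sim\sum_\sigma\Res_{z=\sigma}\Big(\Lambda^z\hat f(z)\,\zeta_D(z)\,\zL(z)\Big).
\end{equation}
A point $\sigma=4-2M$ at which $\zL$ is regular contributes
\[
W_f(4-2M)\,a_{2M}\,\zL(4-2M)\,\Lambda^{4-2M}.
\]
A simple pole $\sigma$ of $\zL$ that is not an even integer contributes
\[
\hat f(\sigma)\,\zeta_D(\sigma)\,\big(\operatorname{Res}_\sigma\zL\big)\,\Lambda^\sigma .
\]
Any other pole contributes $\Lambda^\sigma$ times a polynomial in $\log\Lambda$. All non-real poles have $\Re\sigma<2$.

{\rm(ii)} For every even Schwartz function $f$, and in particular for the heat trace,
\begin{multline*}
\Tr f(\cD/\Lambda)=2r_\infty^4W_f(4)\,a_0\,\Lambda^4+\sum_{\sigma\in\cS,\ 2<\sigma\leq\delta}\hat f(\sigma)\zeta_D(\sigma)\big(\operatorname{Res}_\sigma\zL\big)\Lambda^\sigma\\
+(C_1\log\Lambda+C_0)\Lambda^2+o(\Lambda^2).
\end{multline*}
Here $C_1=W_f(2)a_2\operatorname{Res}_2\zL$. If $\zL$ is regular at $2$, then $C_0=W_f(2)a_2\zL(2)$.
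\end{thm}

\begin{proof}
Apply Mellin inversion to $f(|\lambda|/(r_B\Lambda))$, and sum over the eigenvalues $\lambda$ of $D$ and over $B$. This gives $\Tr f(\cD/\Lambda)=N_\Phi(\Lambda)$ with $\Phi=\hat f\zeta_D$. By \S\ref{SGsec}, $\Phi$ is rapidly decreasing in strips. Moreover $\Phi=W_f\cdot\frac12\Gamma(z/2)\zeta_D$, and the second factor is bounded in strips for $|\Im z|\geq1$. So for admissible $f$ the hypothesis of Proposition~\ref{mellinprop}(i) holds. Both statements now follow from that proposition and Theorem~\ref{polesthm}. Finally $\zL(4)=2r_\infty^4$, because the bounded balls fill the outer sphere up to a set of measure zero.
\end{proof}

When the poles are simple and avoid the integers, \eqref{roundexp} has the form given in \cite[Corollary~6.3]{FKM}. For Robertson--Walker metrics the $a_{2M}$ are given by the Bell polynomial formula of that paper.

\subsection{Feynman--Kac formula for non-round scaling}

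Let $\omega$ be the Brownian bridge on $[0,1]$, and set
\[
u=\int_0^1a^{-2}\big(t+\sqrt2\,\tau\omega(s)\big)ds,\qquad v=\int_0^1(a^{-1})'\big(t+\sqrt2\,\tau\omega(s)\big)ds .
\]
Thus $\tau^2u$ and $\tau^2v$ are the variables $U$ and $V$ of \cite{FKM}, where the hypergeometric function below also appears. We define $I_j(z)$ by the Taylor expansion
\begin{equation}\label{Ij}
\int_{S^1}\bE\Big[u^{-z/2}\,{}_1F_1\Big(\frac z2;\frac12;\frac{\tau^2v^2}{4u}\Big)\Big]dt\sim\sum_{j\geq0}I_j(z)\,\tau^{2j}.
\end{equation}
Odd powers are absent by the symmetry $\omega\mapsto-\omega$. Each $I_j(z)$ is the integral of $a^z$ times a polynomial in $z$, $a^{\pm1}$ and the derivatives of $a$. It is therefore entire, of polynomial growth in strips. Using $\bE\int\omega^2=1/6$, $\bE(\int\omega)^2=1/12$ and an integration by parts, one finds
\[
I_0(z)=\int a^z\,dt,\qquad I_1(z)=\frac{z(1-z)}{12}\int a^{z-2}(a')^2\,dt .
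\]

\smallskip

In terms of the Hurwitz zeta function, the Dirac zeta function of $S^3$ is
\[
\zeta_{S^3}(z)=\sum_{n\geq0}2(n+1)(n+2)(n+\tfrac32)^{-z}=2\zeta(z-2,\tfrac32)-\tfrac12\zeta(z,\tfrac32).
\]
It has residue $2$ at $z=3$ and residue $-\frac12$ at $z=1$, and it vanishes at $0,-2,-4,\dots$. Hence
\[
\Phi_j(z)=\frac{\Gamma(z/2)}{2\sqrt\pi}\,\zeta_{S^3}(z)\,I_j(z)
\]
has no poles other than $3$ and $1$, and it decreases rapidly in strips.

\begin{lem}\label{FKlem}
For $J\geq1$, $\alpha\in(\delta,4]$ and $0<\tau\leq1$,
\[
\Tr\,e^{-\tau^2\cD_{\rm nr}^2}=\sum_{j<J}\tau^{2j-1}N_{\Phi_j}(1/\tau)+O(\tau^{2J-1-\alpha}).
\]
If $J\geq3$, this holds for all $\tau>0$.
\end{lem}

\begin{proof}
By \S\ref{PSCCsec}, the trace is the sum of $\Tr\,e^{-\tau^2H_x}+\Tr\,e^{-\tau^2H_{-x}}$ over the numbers $x=(n+\frac32)/r_B$, each taken with multiplicity $2(n+1)(n+2)$. With these multiplicities, $\sum_xx^{-z}=\zeta_{S^3}(z)\zL(z)$.

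Put $y=\tau x$, and let $\tau\leq1$. We apply the Feynman--Kac formula \cite[Theorem~6.6]{Sim} on the universal cover of $S^1$. Paths with non-zero winding number contribute $O(e^{-c/\tau^2}e^{-cy^2})$, since $\tau^2$ times the potential is at least $cy^2-C$. The other paths contribute $\tau^{-1}G(\tau,y)$, where
\[
G(\tau,y)=\frac1{\sqrt\pi}\int_{S^1}\bE\big[e^{-y^2u}\cosh(\tau yv)\big]dt .
\]
Now $u$ is bounded below, $v$ is bounded, and the $\tau$-derivatives of both are bounded by powers of $\sup|\omega|$, which has finite moments. So $G$ is smooth and even in $\tau$, with $|\partial_\tau^kG|\leq C_ke^{-cy^2}$. Taylor's formula gives
\[
G(\tau,y)=\sum_{j<J}\tau^{2j}G_j(y)+O(\tau^{2J}e^{-cy^2}).
\]
Expanding the hyperbolic cosine shows, for $\Re z>0$, that $\int_0^\infty G(\tau,y)y^{z-1}dy$ is $\Gamma(z/2)/(2\sqrt\pi)$ times the left side of \eqref{Ij}. Hence $\hat G_j(z)=\Gamma(z/2)I_j(z)/(2\sqrt\pi)$, and $\sum_xG_j(\tau x)=N_{\Phi_j}(1/\tau)$ by Mellin inversion.

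The error is as stated because $\sum_xe^{-c\tau^2x^2}\leq C\tau^{-\alpha}\zeta_{S^3}(\alpha)\zL(\alpha)$. For $\tau\geq1$ the trace and the finitely many main terms are bounded, which gives the last assertion.
\end{proof}

\begin{thm}\label{nonroundthm}
{\rm(i)} For every admissible $f$,
\[
\Tr f(\cD_{\rm nr}/\Lambda)\sim\sum_{j\geq0}\sum_\sigma\Res_{z=\sigma}\Big(\Lambda^{z+1-2j}\,W_f(z+1-2j)\,\Phi_j(z)\,\zL(z)\Big),
\]
where $\sigma$ runs over $\cS\cup\{3,1\}$.

{\rm(ii)} As $\tau\to0^+$,
\[
\Tr\,e^{-\tau^2\cD_{\rm nr}^2}=\sum_{\sigma\geq2}\Res_{z=\sigma}\Big(\tau^{-z-1}\Phi_0(z)\zL(z)\Big)+o(\tau^{-3}).
\]
The leading term is
\[
\frac{\Gamma(\delta/2)}{2\sqrt\pi}\,\zeta_{S^3}(\delta)\,\big(\operatorname{Res}_\delta\zL\big)\Big(\int a(t)^\delta dt\Big)\,\tau^{-\delta-1},
\]
and its coefficient is positive.
\end{thm}

\begin{proof}
By \eqref{mixture}, the spectral action is the integral of the heat trace at $\tau=u/\Lambda$ against $w(u)\,du/u$. Insert Lemma~\ref{FKlem} with $J\geq3$ and $\alpha=4$. The error becomes $O(\Lambda^{5-2J})$, and the $j$-th term becomes $\Lambda^{1-2j}N_\Phi(\Lambda)$ with $\Phi(z)=W_f(z+1-2j)\Phi_j(z)$. Since $J$ is arbitrary, Proposition~\ref{mellinprop}(i) gives (i). For (ii), use the lemma with $J=1$ and $\alpha<4$, followed by Proposition~\ref{mellinprop}(ii) and Theorem~\ref{polesthm}.
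\end{proof}

\begin{rem}{\rm
If $\zL$ is regular at $1$, the points $3$ and $1$ together contribute
\[
\sum_{M\geq0}W_f(4-2M)\Big(\tfrac12\zL(3)\,I_M(3)-\tfrac14\zL(1)\,I_{M-1}(1)\Big)\Lambda^{4-2M},
\]
with $I_{-1}=0$. These are the regularized terms predicted in \cite[\S6.3]{FKM}. The poles, however, contribute the powers $\Lambda^{\sigma+1-2j}$, in place of the powers $\Lambda^\sigma$ suggested there. By Theorem~\ref{polesthm}, with the outer sphere included, $\zL(3)=0$ unless $3$ is an eigenvalue of $Y$. Apart from that case, the cosmological term $\Lambda^4$ is absent.}
\end{rem}

\subsection{The role of the test function}

A bound $\log|\zL|\leq o(|\Im z|)$ on the contours of Proposition~\ref{mellinprop} would extend our full expansions to the heat trace. Since $\delta>1$, the estimate \eqref{growth} does not give this. The following sequence satisfies the hypotheses placed on the radii in \cite[Theorem~6.2]{FKM}, as well as the bounds of Theorem~\ref{zetathm}, and yet its heat trace has no such expansion. We do not claim that it comes from a Kleinian packing.

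\begin{prop}\label{counterex}
There is a sequence $\cL=\{r_j\}$ such that $\zL$ is meromorphic on $\C$, has a single simple pole at $7/2$, and satisfies $\log|\zL(z)|\leq C|\Im z|^{3/2}$ in each vertical strip for $|\Im z|\geq1$, but for which there are no constants $C_0$, $C_1$ and $\epsilon>0$ with
\[
\sum_j\Tr\,e^{-\tau^2D^2/r_j^2}=C_0\tau^{-4}+C_1\tau^{-7/2}+O(\tau^{-7/2+2\epsilon}).
\]
\end{prop}

\begin{proof}
Let $T_k=2^k$, $u_k=T_k^{3/2}$, and
\[
\varphi(u)=\sum_{k\geq1}e^{-(u-u_k)^2}\cos(T_ku),\qquad N(u)=\int_0^ue^{7v/2}\big(2+\varphi(v)\big)dv .
\]
Then $|\varphi|<3/2$, and $\varphi^{(m)}(u)=O(u^m)$ as $u\to\infty$. So the inverse function $\psi$ of $N$ satisfies $\psi^{(m)}(x)=O(x^{-m}\log^mx)$ for $m\geq1$. Put $r_j=e^{-\psi(j)}$.

By the Euler--Maclaurin formula, $\zL(z)-\int_0^\infty e^{-zu}N'(u)du$ is entire, of polynomial growth in strips. Up to another such function, and with $s=z-7/2$, we therefore have
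\[
\zL(z)=\frac2s+\frac{\sqrt\pi}2\sum_{k,\pm}\exp\Big(\tfrac14(s\pm iT_k)^2-(s\pm iT_k)u_k\Big).
\]
The series is entire because $u_k=o(T_k^2)$, and it obeys the stated upper bound. On the segment $\Re s=-\epsilon$, $|\Im s-T_k|\leq1$, one term has modulus at least $ce^{\epsilon u_k}$, while the sum of the others is bounded.

Suppose that the expansion holds. Then its Mellin transform $\frac12\Gamma(z/2)\zeta_D\zL$ is bounded on the line $\Re s=-\epsilon$, $|\Im s|\geq1$. By Stirling's formula, $|\zeta_D|\leq e^{-\epsilon u_k/2}$ on the segments above, for large $k$. By \S\ref{SGsec} we also have $|\zeta_D|\leq e^{C|\Im z|}$ in strips. The two-constants theorem now gives $\zeta_D(\sigma_1+iT_k)\to0$ for every fixed large $\sigma_1$. This is impossible, since for large $\sigma_1$ the eigenvalues of smallest modulus dominate the series $\zeta_D$.
\end{proof}

\end{document}
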